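\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[margin=2.3cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{prp}{Proposition}[section]
\newtheorem{lemma}[prp]{Lemma}
\newtheorem{stat}[prp]{Claim}
\newtheorem{corollary}[prp]{Corollary}
\newtheorem{theorem}[prp]{Theorem}
\theoremstyle{definition}
\newtheorem{prob}[prp]{Problem}
\newtheorem{remark}[prp]{Remark}

\newcommand{\cg}{\mathcal{CG}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\T}{\mathsf{T}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Covers of complete graphs with an extremal smallest eigenvalue]
{Nonexistence results for distance-regular covers of complete graphs with an extremal smallest eigenvalue}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study antipodal distance-regular $r$-covers of $K_n$ with smallest eigenvalue $-t$. For abelian covers, the absolute bound for complex equiangular lines gives $n\le (t^2-1)^2$. Tsiovkina restricted the rank $3$ automorphism groups of abelian covers for which equality holds, and by a theorem of Iverson and Mixon there are no such abelian covers at all. We drop both the symmetry and the assumption that the cover is abelian. We prove that $n<(t^2-1)^2$ for every cover with $r<t-1$, and for every cover with $r=t-1$ whose covering group is non-trivial. In the remaining case $r=t-1$ we show that $n<3t^4/2$, and that $n=(t^2-1)^2$ forces $t\ge 43$. For abelian covers whose covering group has an element of order at least $4$, we obtain the stronger bound $n\le (t^2-1)(t^2-3)/3$. It follows that, apart from the parameter sets $(9,3,3)$ and $(28,4,8)$, an abelian cover can give equiangular lines attaining the real or complex absolute bound only if its covering group is an elementary abelian $2$-group.
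\end{abstract}

\maketitle

\noindent{\it Keywords:} distance-regular graph, antipodal cover, covering group, absolute bound, Norton algebra, equiangular tight frame.

\noindent{\it 2020 MSC:} 05E30; 05E18; 52C35

\section{Introduction}\label{Introduction}

An \emph{$(n,r,\mu)$-cover} is a connected graph $\Gamma$ whose vertices are divided into $n$ \emph{fibres} of size $r\ge2$ so that no edge lies inside a fibre, the edges between any two fibres form a perfect matching, and two non-adjacent vertices from different fibres always have $\mu\ge1$ common neighbours. These are the antipodal distance-regular graphs of diameter $3$ (see \cite{BCN,GH}). The automorphisms of $\Gamma$ that preserve every fibre form the \emph{covering group} $\cg(\Gamma)$. It acts semiregularly, and $\Gamma$ is called \emph{abelian} when $\cg(\Gamma)$ is an abelian group of order $r$. We denote the eigenvalues of $\Gamma$ by
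$$n-1>\theta>-1>-t,$$
write $m_\theta$ for the multiplicity of $\theta$, and put $d=m_\theta/(r-1)$.

An abelian cover gives two sets of $n$ equiangular lines, in dimensions $d$ and $n-d$, and these can be taken real if $r$ is even. Coutinho, Godsil, Shirazi and Zhan determined when one of the two sets can attain the absolute bound, which in dimension $k$ is $k(k+1)/2$ for real lines and $k^2$ for complex lines.

\begin{theorem}[see {\cite[Section 6]{CGSZ}}]\label{Thm:CGSZ}
Let $\Gamma$ be an abelian $(n,r,\mu)$-cover with $r>2$. Suppose that it gives lines attaining the absolute bound (the real bound if $r$ is even, the complex bound if $r$ is odd). Then either $(n,r,\mu)$ is $(9,3,3)$ or $(28,4,8)$, or $t\ge3$ is an integer and one of the following holds:
\begin{itemize}
\item[$(A)$] $r$ is even and
\begin{equation}\label{paramsA}
(n,r,\mu)=\big((t^2-2)(t^2-1)/2,\ r,\ (t-1)^3(t+2)/(2r)\big);
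\end{equation}
\item[$(B)$] $r$ is an odd divisor of $t-1$ and
\begin{equation}\label{paramsB}
(n,r,\mu)=\big((t^2-1)^2,\ r,\ (t-1)^2(t^2+t-1)/r\big).
\end{equation}
\end{itemize}
\end{theorem}

In each family, infinitely many parameter sets pass all the feasibility tests collected in \cite{CGSZ}. This leads to the following question.

\begin{prob}
Which of the parameter sets \eqref{paramsA} and \eqref{paramsB} are realized by covers, abelian or not?
\end{prob}

Tsiovkina studied this question for abelian covers with large automorphism groups. She excluded edge-transitive abelian covers with parameters \eqref{paramsB} in \cite{Tsi24}, and in \cite{Tsi} she treated the case where the automorphism group induces a group of rank $3$ on the fibres. Her main theorems state that this group, if primitive, is almost simple or has socle $L_4(q)\times L_4(q)$, and, if imprimitive, is affine on a block and belongs to one of three special types. The strongest earlier result known to us on family $(B)$ is due to Iverson and Mixon, and it needs no symmetry beyond the covering group.

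\begin{theorem}[see {\cite[Section 6.2]{IM}}]\label{Thm:IM}
For $k>3$, no abelian cover gives $k^2$ equiangular lines spanning $\mathbb{C}^k$. In particular, case $(B)$ of Theorem~\ref{Thm:CGSZ} does not occur.
\end{theorem}

The proof of Theorem~\ref{Thm:IM} compares a character of the covering group with its square. It gives no information on covers that are not abelian, and it does not exclude family $(A)$. The main goal of this paper is to go past both limitations. Our first theorem makes no assumption on automorphisms.

\begin{theorem}\label{MainThm:General}
Let $\Gamma$ be an $(n,r,\mu)$-cover with smallest eigenvalue $-t$, where $r\le t-1$. Then:
\begin{itemize}
\item[$(1)$] $n<(t^2-1)(\frac32t^2-1)$;
\item[$(2)$] if $n\ge(t^2-1)^2$, then $r=t-1$ and $\cg(\Gamma)=1$;
\item[$(3)$] if $n=(t^2-1)^2$, then $t\ge43$.
\end{itemize}
\end{theorem}

For comparison, the absolute bound $rn\le m_\theta(m_\theta+1)/2$ for covers (see \cite{GH}) allows $n$ to be about $rt^4/2$. Since a cover with parameters \eqref{paramsB} has smallest eigenvalue $-t$, we obtain the following statement, which contains the main theorems of \cite{Tsi} and the exclusion of case $(B)$ in Theorem~\ref{Thm:IM}.

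\begin{corollary}\label{Cor:B}
Let $r\ge2$ be a divisor of $t-1$. There is no cover with parameters \eqref{paramsB}, except possibly when $r=t-1\ge42$ and the covering group is trivial.
\end{corollary}

For instance, there is no distance-regular graph with intersection array $\{1224,820,1;1,205,1224\}$ (here $t=6$, $r=5$).

We now turn to family $(A)$. An abelian cover in this family gives a tight spherical $5$-design in dimension $t^2-2$. Such designs have been excluded for infinitely many $t$ under arithmetic conditions \cite{BMV,NV,Xu}, but their existence is open in general. Our second theorem applies to every $t$.

\begin{theorem}\label{MainThm:Abelian}
Let $\Gamma$ be an abelian $(n,r,\mu)$-cover such that $\cg(\Gamma)$ has an element of order at least $4$. Then
$$n\le \frac{d(d+2)}3\qquad\text{and}\qquad n\le\frac{(t^2-1)(t^2-3)}3 .$$
\end{theorem}

\begin{corollary}\label{Cor:A}
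Let $\Gamma$ be as in Theorem~\ref{Thm:CGSZ}, with parameters other than $(9,3,3)$ and $(28,4,8)$. Then $\Gamma$ has parameters \eqref{paramsA}, $\cg(\Gamma)$ is an elementary abelian $2$-group, and $r$ divides $t-1$. In particular, $t\equiv1\pmod4$.
\end{corollary}

We do not settle the case left in Corollary~\ref{Cor:B}, the case left in Corollary~\ref{Cor:A}, or family $(A)$ with $r=2$.

The proof of Theorem~\ref{MainThm:General} replaces characters by the Norton algebra of the $\theta$-eigenspace, a tool going back to Cameron, Goethals and Seidel \cite{CGS}. It yields a feasibility condition for all covers with $r\ge3$ (Proposition~\ref{Prop:Main}). The proof of Theorem~\ref{MainThm:Abelian} starts from the tensor squares used in \cite{IM}, brings in the cube of the character, and ends with an irrationality argument of the kind used for Moore graphs \cite{HS}. A different restriction, valid for all complex equiangular tight frames, was recently found by Fickus, Jasper and Mixon \cite{FJM}. It excludes $d^2-d+1<n<d^2$, and so does not apply to the sizes in \eqref{paramsA} and \eqref{paramsB}.

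Section~\ref{Preliminaries} fixes the notation and collects auxiliary facts. Theorem~\ref{MainThm:General} is proved in Section~\ref{GeneralCase}, and Theorem~\ref{MainThm:Abelian} and Corollary~\ref{Cor:A} are proved in Section~\ref{AbelianCase}.

\section{Preliminaries}\label{Preliminaries}

Throughout, $\Gamma$ is an $(n,r,\mu)$-cover, and $\theta$, $t$, $d$ are as in the introduction. Adjacent vertices have $\lambda=n-(r-1)\mu-2$ common neighbours, and (see \cite{BCN,GH})
$$n-1=t\theta,\qquad r\mu=(t-1)(\theta+1),\qquad d=\frac{nt}{\theta+t}.$$
The number $d$ need not be an integer. We put
$$\kappa=\frac{\theta+t}{t(t^2-1)},\qquad \alpha=1-\frac1t,\qquad \beta=\frac n{dt},\qquad h=\frac{\alpha+\beta}{\alpha},\qquad \gamma=\sqrt{\frac{(\alpha+\beta)d}{n}}.$$
Direct substitution gives
\begin{equation}\label{eq:kappa}
n=(t^2-1)(\kappa t^2-1),\qquad d=t^2-\frac1\kappa,\qquad \frac nd=\kappa(t^2-1),\qquad h=\kappa(t+1)+1 .
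\end{equation}
Thus $\kappa=\frac12$ for the parameters \eqref{paramsA}, and $\kappa=1$ for the parameters \eqref{paramsB}. Spaces of real operators carry the inner product $\langle Z,Z'\rangle=\tr(Z^\T Z')$, and $\circ$ is the entrywise product.

\begin{lemma}[see \cite{GH} and {\cite[Theorems 3.1, 3.2 and 4.1]{CGSZ}}]\label{Prel:Known}
The following statements hold.
\begin{itemize}
\item[$(1)$] If $\theta\ne t$, then $\theta$ and $t$ are integers.
\item[$(2)$] If $r>2$, $\theta$ is an integer and $n>m_\theta-r+3$, then $\theta+1$ divides $\mu$, that is, $r$ divides $t-1$.
\item[$(3)$] If $H\le\cg(\Gamma)$ and $|H|<r$, then the quotient of $\Gamma$ by the orbits of $H$ is an $(n,r/|H|,\mu|H|)$-cover. It has the same $\theta$, $t$, $d$ and $\kappa$ as $\Gamma$.
\item[$(4)$] Let $\Gamma$ be abelian. Identify each fibre with $K=\cg(\Gamma)$, so that the matching between the fibres $i$ and $j$ is multiplication by some $k_{ij}\in K$. For a non-trivial character $\chi$ of $K$, let $G_\chi$ be the $n\times n$ matrix with diagonal entries $1$ and off-diagonal entries $\chi(k_{ij})/t$. Then $\frac dn G_\chi$ is an orthogonal projection of rank $d$.
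\end{itemize}
\end{lemma}

The next lemma is a form of the argument in \cite[Section 6.2]{IM}.

\begin{lemma}\label{Prel:Schur}
Let $\Gamma$ be abelian, and let $\chi$, $\psi$ and $\chi\psi$ be non-trivial characters of $\cg(\Gamma)$. Then $G_\chi\circ G_\psi=\alpha I+t^{-1}G_{\chi\psi}$, and this matrix has eigenvalues $\alpha+\beta$ and $\alpha$, with multiplicities $d$ and $n-d$. If $\cg(\Gamma)$ has an element of order greater than $2$, then $n\le d(d+1)/2$.
\end{lemma}
\begin{proof}
The identity holds entry by entry, and the eigenvalues follow from Lemma~\ref{Prel:Known}(4). Choose $\chi$ with $\chi^2\ne1$ and vectors $v_i\in\mathbb{C}^d$ with Gram matrix $G_\chi$. The $n$ symmetric tensors $v_i\otimes v_i$ have the non-singular Gram matrix $G_\chi\circ G_\chi$, so they are linearly independent.
\end{proof}

Let $U\subset\mathbb{R}^r$ be the subspace of vectors with coordinate sum zero, and let $Q$ be the orthogonal projection onto $U$. For $r\ge3$ and $p\in U$, define a symmetric operator on $U$ by
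$$L_p=\sqrt{\tfrac r{r-2}}\;Q\diag(p)Q .$$
Below, $f$ and $f'$ always run over an orthonormal basis of $U$, and
$$\delta_0=\frac{r-3}{r-2}.$$

\begin{lemma}\label{Prel:Local}
The form $\langle L_pq,q'\rangle$ is symmetric in $p,q,q'\in U$, and $gL_pg^\T=L_{gp}$ for every permutation $g$ of the coordinates. Moreover,
$$\tr L_p=0,\qquad \langle L_p,L_q\rangle=\langle p,q\rangle,\qquad \sum_fL_f^2=I_U,\qquad \sum_fL_fL_pL_f=\delta_0L_p .$$
\end{lemma}
\begin{proof}
The form is a multiple of $\sum_jp_jq_jq_j'$, which gives the first sentence. As $Q$ has constant diagonal, $\tr L_p=0$. Next, $\tr(Q\diag(p)Q\diag(q))=p^\T(Q\circ Q)q=(1-\frac2r)\langle p,q\rangle$. By symmetry of the form, $\sum_f\langle L_fp,L_fq\rangle=\langle L_p,L_q\rangle$, which gives the third formula. Finally, $Z=Q\diag(p)Q$ has diagonal $(1-\frac2r)p$, so
$$\sum_f\diag(f)Z\diag(f)=Q\circ Z=\Big(1-\frac2r\Big)\diag(p)-\frac1rZ .$$
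Multiplying by $Q$ on both sides gives $(1-\frac3r)Z$, and the last formula follows.
\end{proof}

\section{Proof of Theorem~\ref{MainThm:General}}\label{GeneralCase}

\subsection{An inequality for arbitrary covers}

Put $R=r-1$ and $D=m_\theta=Rd$, and label the vertices of each fibre by $1,\dots,r$. The matching between the fibres $i$ and $j$ is then a permutation, which induces an orthogonal map $g_{ij}$ of $U$. Let $S$ be the operator on $U^n$ with off-diagonal blocks $g_{ij}$ and zero diagonal blocks. This is the adjacency operator of $\Gamma$ restricted to the functions that sum to zero on every fibre. Its eigenvalues are $\theta$, with multiplicity $D$, and $-t$. So $I+S/t$ is $n/d$ times an orthogonal projection of rank $D$. Hence there are isometries $\iota_i\colon U\to V=\mathbb{R}^D$ with
\begin{equation}\label{eq:iota}
\iota_i^\T\iota_j=\frac1t\,g_{ij}\quad(i\ne j),\qquad \sum_i\iota_i\iota_i^\T=\frac ndI ,
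\end{equation}
and the $\theta$-eigenspace of $S$ consists of the vectors $(\iota_i^\T v)_i$ with $v\in V$.

Let $\cS$ be the space of symmetric operators on $V$. For $Z\in\End(U)$ write $Z^{(i)}=\iota_iZ\iota_i^\T$, and put $\Pi_i=I_U^{(i)}$. By \eqref{eq:iota},
\begin{equation}\label{eq:gram}
\langle Z^{(i)},Z'^{(j)}\rangle=t^{-2}\langle Z,\,g_{ij}Z'g_{ij}^\T\rangle\qquad(i\ne j).
\end{equation}
In particular, the Gram matrix of the operators $\Pi_i/\sqrt R$ has the simple eigenvalue $1+(n-1)/t^2=n/d$, and all its other eigenvalues equal $1-t^{-2}$. Therefore the $\Pi_i$ are linearly independent, and
\begin{equation}\label{eq:abs2}
n\le D(D+1)/2 .
\end{equation}
Their span is an orthogonal sum $\cX_0\oplus\cX_1$, where $\cX_0=\mathbb{R}I$ and $\dim\cX_1=n-1$.

In the rest of this subsection $r\ge3$. Consider the map
$$\Lambda\colon U^n\to\cS,\qquad (p_i)_i\mapsto\sum_iL_{p_i}^{(i)} .$$
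By \eqref{eq:gram} and Lemma~\ref{Prel:Local}, its image is orthogonal to all $\Pi_i$, and $\Lambda^\T\Lambda=I+S/t^2$. This operator equals $\alpha+\beta$ on the $\theta$-eigenspace of $S$, and $\alpha$ on the $(-t)$-eigenspace. Let $\cX_2$ and $\cX_3$ be the images of these eigenspaces under $\Lambda$. We obtain an orthogonal decomposition
$$\cS=\cX_0\oplus\cX_1\oplus\cX_2\oplus\cX_3\oplus\cX_4,$$
where $\cX_4$ is the complement of the first four summands, and
\begin{equation}\label{eq:dims}
\dim\cX_2=D,\qquad \dim\cX_3=R(n-d),\qquad \dim\cX_4=\frac{D(D+1)}2-rn\ge0 .
\end{equation}
For a quadratic form $\Phi$ on $\cS$, let $\Phi_j$ be the sum of its values on an orthonormal basis of $\cX_j$. The two Gram matrices just described give
\begin{equation}\label{eq:frames}
\frac1R\sum_i\Phi(\Pi_i)=\frac nd\,\Phi_0+(1-t^{-2})\Phi_1,\qquad
\sum_i\sum_f\Phi\big(L_f^{(i)}\big)=\alpha(h\Phi_2+\Phi_3).
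\end{equation}

For $v\in V$ put
$$T_v=\frac{\gamma}{\alpha+\beta}\,\Lambda\big((\iota_i^\T v)_i\big).$$
Up to a scalar, $(v,w)\mapsto T_vw$ is the Norton product on the $\theta$-eigenspace.

\begin{lemma}\label{Lem:T}
The map $v\mapsto T_v$ is an isometry of $V$ onto $\cX_2$, $\tr T_v=0$, and the form $\langle T_vw,w'\rangle$ is symmetric in $v,w,w'$. Moreover, $T_{\iota_ip}\,\iota_i=\gamma\,\iota_iL_p$ for all $p\in U$.
\end{lemma}
\begin{proof}
We have $\|T_v\|^2=\frac{\gamma^2}{\alpha+\beta}\cdot\frac nd\|v\|^2=\|v\|^2$. The statements on the trace and the symmetry follow from Lemma~\ref{Prel:Local}. By \eqref{eq:iota}, $\iota_i^\T T_v\iota_i=\frac\gamma{\alpha+\beta}L_q$, where
$$q=\iota_i^\T v+t^{-2}\sum_{j\ne i}g_{ij}\iota_j^\T v=(\alpha+\beta)\iota_i^\T v .$$
Hence, for all $p,p'\in U$ and $v\in V$,
$$\langle T_{\iota_ip}\iota_ip',v\rangle=\langle T_v\iota_ip,\iota_ip'\rangle=\gamma\langle L_{\iota_i^\T v}\,p,p'\rangle=\gamma\langle\iota_iL_pp',v\rangle .\qedhere$$
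\end{proof}

Let $T_1,\dots,T_D$ be the images of an orthonormal basis of $V$. Define a self-adjoint operator $Y$ on $\End(V)$ and a real number $\delta$ by
$$Y(Z)=\sum_kT_kZT_k,\qquad \delta=\frac1D\sum_{k,l}\tr(T_kT_lT_kT_l).$$
The operator $Y$ preserves $\cS$, and Lemma~\ref{Lem:T} gives
\begin{equation}\label{eq:Y}
Y(vw^\T)=T_vT_w,\qquad Y(I)=I .
\end{equation}
Let $y_j$ and $z_j$ denote the numbers $\Phi_j$ for the forms $\langle Y(Z),Z\rangle$ and $\|Y(Z)\|^2$, respectively. Then $y_0=z_0=1$, and by the Cauchy--Schwarz inequality
\begin{equation}\label{eq:CS}
y_j^2\le z_j\dim\cX_j .
\end{equation}

\begin{lemma}\label{Lem:Traces}
We have $\sum_jz_j=D(1+\delta)/2$ and
$$y_2=D\delta,\qquad y_3=Dh(\delta_0-\delta),\qquad y_4=-D\kappa(t+1)(\delta_1-\delta),$$
where
\begin{equation}\label{eq:delta1}
\delta_1=\delta_0+\frac1{\kappa(t+1)}\Big(\delta_0-\frac12+\frac{\kappa(t-1)}R+\frac t{R(t+1)}\Big).
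\end{equation}
\end{lemma}
\begin{proof}
For any operator $A$ on $V$, the map $Z\mapsto AZA^\T$ has trace $\frac12((\tr A)^2+\tr A^2)$ on $\cS$. Taking $A=T_k$ and summing gives $\sum_jy_j=D/2$. Taking $A=T_kT_l$ and summing gives $\sum_jz_j=\tr(Y^2|_{\cS})=D(1+\delta)/2$. Also $y_2=\sum_l\langle Y(T_l),T_l\rangle=D\delta$.

By \eqref{eq:Y} and Lemma~\ref{Lem:T}, for $Z=pq^\T$ with $p,q\in U$ we have
$$\iota_i^\T Y(Z^{(i)})\iota_i=\gamma^2L_pL_q=\gamma^2\sum_fL_fZL_f .$$
By linearity the outer terms agree for all $Z\in\End(U)$. So Lemma~\ref{Prel:Local} gives
$$\langle Y(\Pi_i),\Pi_i\rangle=R\gamma^2,\qquad \langle Y(L_f^{(i)}),L_f^{(i)}\rangle=\delta_0\gamma^2 .$$
Since $n\gamma^2=d\alpha h$, the identities \eqref{eq:frames} become
$$d\alpha h=\frac nd+(1-t^{-2})y_1,\qquad Dh\delta_0=hy_2+y_3 .$$
The second one gives $y_3$. By \eqref{eq:kappa},
\begin{equation}\label{eq:aux}
\frac{n/d}{1-t^{-2}}=\kappa d+1,\qquad \frac\alpha{1-t^{-2}}=\frac t{t+1},
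\end{equation}
so the first one gives $1+y_1=d\big(\kappa(t-1)+\frac t{t+1}\big)$. Now $y_4=\frac D2-(1+y_1)-y_2-y_3$ has the stated value.
\end{proof}

The following lemma is the key step. It shows that $Y$ cannot be large on $\cX_2$ without being large on $\cX_1$.

\begin{lemma}\label{Lem:Key}
We have $\displaystyle 1+z_1\ge\frac t{(r-2)(t+1)}\,(hz_2+z_3)-\kappa d$.
\end{lemma}
\begin{proof}
Fix $i$. By \eqref{eq:Y}, $Y(\Pi_i)=\sum_fT_{\iota_if}^2$, and therefore
$$\|Y(\Pi_i)\|^2=\sum_{f,f'}\tr\big(T_{\iota_if}^2T_{\iota_if'}^2\big)=\sum_{f,f'}\|T_{\iota_if}T_{\iota_if'}\|^2=\sum_{f,f'}\big\|Y\big((ff'^\T)^{(i)}\big)\big\|^2 .$$
The last expression is the sum of $\|Y(Z^{(i)})\|^2$ over an orthonormal basis of $\End(U)$, and it does not depend on the choice of that basis. The operators $I_U/\sqrt R$ and $L_f$ are orthonormal, so
$$\|Y(\Pi_i)\|^2\ge\frac1R\|Y(\Pi_i)\|^2+\sum_f\|Y(L_f^{(i)})\|^2 .$$
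Summing over $i$ and using \eqref{eq:frames}, we get
$$(R-1)\Big(\frac nd+(1-t^{-2})z_1\Big)\ge\alpha(hz_2+z_3).$$
It remains to apply \eqref{eq:aux}.
\end{proof}

\begin{prp}\label{Prop:Main}
Let $\Gamma$ be an $(n,r,\mu)$-cover with $r\ge3$, and let $\nu$ be a positive number with $\nu\ge\frac{D+1}2-\frac{rn}D$. Put
$$a=1+\frac{th}{(r-2)(t+1)},\qquad b=\Big(1+\frac t{(r-2)(t+1)}\Big)\frac{h^2}{\kappa(t^2-1)-1},\qquad c=\frac{\kappa^2(t+1)^2}\nu .$$
Then there is a real number $\delta$ such that $\delta^2\le(1+\delta)/2$ and
\begin{equation}\label{eq:main}
a\delta^2+b(\delta_0-\delta)^2+c(\delta_1-\delta)^2\le\frac{1+\delta}2+\frac\kappa{r-1}.
\end{equation}
\end{prp}
\begin{proof}
By \eqref{eq:dims}, \eqref{eq:CS} and Lemma~\ref{Lem:Traces},
$$\frac{z_2}D\ge\delta^2,\qquad \frac{z_3}D\ge\frac{h^2(\delta_0-\delta)^2}{\kappa(t^2-1)-1},\qquad \frac{z_4}D\ge c(\delta_1-\delta)^2 .$$
Now use $D(1+\delta)/2=(1+z_1)+z_2+z_3+z_4$. The first assertion follows because all summands are non-negative, and \eqref{eq:main} follows from Lemma~\ref{Lem:Key}.
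\end{proof}

\subsection{Covers with $n\ge(t^2-1)^2$}

Theorem~\ref{MainThm:General} is trivial if $n<(t^2-1)^2$. So in this subsection we assume that
$$r\le t-1\qquad\text{and}\qquad\kappa\ge1 .$$
Then $t\ge3$ and $\theta\ge t(t^2-2)>t$, so $\theta$ and $t$ are integers. By \eqref{eq:kappa}, $d<t^2$ and $n/d\ge t^2-1$, whence
\begin{equation}\label{eq:big}
n>d(d+1)/2\qquad\text{and}\qquad 3n>d(2d+1).
\end{equation}
In view of \eqref{eq:abs2} and \eqref{eq:dims}, this rules out $r=2$ and $r=3$. Since $m_\theta<(t-2)t^2<n$, Lemma~\ref{Prel:Known}(2) shows that $t-1=mr$ for a positive integer $m$. Put
$$\rho=r-2\ge2,\qquad x=\frac1\rho,\qquad u=1-\delta .$$
Then $R=\rho+1$, $\delta_0=1-x$, $tx=m+(2m+1)x$, and
\begin{equation}\label{eq:R}
\frac1R\le x-x^2+x^3 .
\end{equation}

\begin{stat}\label{Claim1}
We have $\delta<\frac7{10}$ and
\begin{equation}\label{eq:simple}
m\delta^2+(1-\delta)^2-\frac4{3(m+2)^2}\le\frac1\kappa\Big(\frac{1+\delta}2-\delta^2\Big).
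\end{equation}
\end{stat}
\begin{proof}
From $h\ge\kappa(t+1)$ we get
$$a\ge1+\kappa tx,\qquad b\ge\Big(1+\frac{tx}{t+1}\Big)\kappa\,\frac{t+1}{t-1}\ge\kappa(1+x).$$
If $\delta\ge0.7$, then \eqref{eq:main} gives
$$0.49<(1+3x)\delta^2-x\le\kappa(tx\delta^2-x)\le\frac{1+\delta}2-\delta^2\le0.36,$$
a contradiction. So $\delta<0.7$.

Since $\frac{\rho^2-3}{2R}\ge\frac16$, $R\ge3$ and $t\ge5$, we have
$$\frac{D+1}2-\frac{rn}D\le\frac{Rt^2+1}2-\frac{(R+1)(t^2-1)}R=\frac{\rho^2-3}{2R}\,t^2+\frac32+\frac1R\le\frac{\rho^2-3}{2R}(t+1)^2 .$$
Taking the last number as $\nu$, we get $c\ge\kappa\cdot\frac{2x(1+x)}{1-3x^2}$. Further, $\delta_0\ge\frac12$ and $t\ge\rho+3$, so by \eqref{eq:delta1}
$$\delta_1-\delta_0\ge\frac{t-1}{(t+1)R}\ge\frac{\rho+2}{(\rho+4)(\rho+1)}\ge\frac1{\rho+3}.$$
Thus $\delta_1\ge1-\varepsilon$, where $\varepsilon=\frac{3x^2}{1+3x}\le0.3$, and so $\delta_1-\delta\ge u-\varepsilon>0$. By the Cauchy--Schwarz inequality, $u^2\le\frac{(u-\varepsilon)^2}{1-3x^2}+\frac{\varepsilon^2}{3x^2}$. As $8x(1+x)\le(1+3x)^2$, it follows that
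$$\frac c\kappa(\delta_1-\delta)^2\ge2x(1+x)\Big(u^2-\frac{3x^2}{(1+3x)^2}\Big)\ge2x(1+x)u^2-\frac34x^2 .$$
Substitute these estimates and \eqref{eq:R} into \eqref{eq:main}. We find that the right-hand side of \eqref{eq:simple} is at least
\begin{multline*}
tx\delta^2+(1+x)(u-x)^2+2x(1+x)u^2-\tfrac34x^2-x+x^2-x^3\\
=m\delta^2+u^2+x\big((2m+2)\delta^2+2u^2-2\big)+x^2\big(2u^2-2u+\tfrac54\big).
\end{multline*}
Since $\delta+u=1$, the coefficient of $x$ is at least $-\frac2{m+2}$, and the coefficient of $x^2$ is at least $\frac34$. Finally, $\frac34x^2-\frac{2x}{m+2}\ge-\frac4{3(m+2)^2}$.
\end{proof}

\begin{stat}\label{Claim2}
We have $r=t-1$ and $\kappa<\frac32$.
\end{stat}
\begin{proof}
Recall that $\frac{1+\delta}2-\delta^2\ge0$. If $m\ge2$, then \eqref{eq:simple} gives $4\delta^2-\frac52\delta+\frac5{12}\le0$. If $m=1$ and $\kappa\ge\frac32$, it gives $\frac83\delta^2-\frac73\delta+\frac{14}{27}\le0$. These quadratics have discriminants $-\frac5{12}$ and $-\frac7{81}$, so both cases are impossible.
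\end{proof}

\begin{stat}\label{Claim3}
The group $\cg(\Gamma)$ is trivial.
\end{stat}
\begin{proof}
Otherwise $\cg(\Gamma)$ has a subgroup $H$ of prime order, and $|H|$ divides $r$. If $|H|<r$, then by Lemma~\ref{Prel:Known}(3) there is a cover with the same $t$ and $\kappa$ whose fibres have size $r/|H|<t-1$. This contradicts Claim~\ref{Claim2}, applied to that cover. If $|H|=r$, then $\Gamma$ is abelian with a cyclic covering group of order $r>2$, and Lemma~\ref{Prel:Schur} contradicts \eqref{eq:big}.
\end{proof}

\begin{stat}\label{Claim4}
If $\kappa=1$, then $t\ge43$.
\end{stat}
\begin{proof}
Here $t=\rho+3$, $h=\rho+5$ and $d=(\rho+2)(\rho+4)$. We apply Proposition~\ref{Prop:Main} with
$$\nu=\frac{D+1}2-\frac{rn}D=\frac{d(\rho^2-3)+\rho+1}{2(\rho+1)}.$$
If $\rho=2$, then $a>3$, $c=8$ and $\delta_1=\frac{83}{108}>\frac34$. As $\delta<0.7$, \eqref{eq:main} gives $3\delta^2+8(\frac34-\delta)^2\le\frac56+\frac\delta2$, which has no real solution.

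Let $\rho\ge3$. Then
\begin{align*}
a&=2+4x-\frac x{\rho+4}\ge2+4x-x^2,\\
b&=1+5x-\frac{3\rho^2+28\rho+65}{\rho(\rho^3+10\rho^2+31\rho+28)}\ge1+5x-3x^2,\\
c&\ge\frac{2(\rho+1)(\rho+4)}{\rho^3+2\rho^2-3\rho-5}\ge2x+6x^2,\\
\delta_1-\delta_0&=\frac{\rho-2}{2\rho(\rho+4)}+\frac{\rho^2+7\rho+11}{(\rho+1)(\rho+4)^2}\ge\frac{\rho-2}{\rho^2(\rho+2)}+\frac1{\rho+2}=x-x^2 .
\end{align*}
So $\delta_1-\delta\ge u-x^2>0$, and \eqref{eq:main} and \eqref{eq:R} give
$$(2+4x-x^2)(1-u)^2+(1+5x-3x^2)(u-x)^2+(2x+6x^2)(u-x^2)^2\le1-\frac u2+x-x^2+x^3 .$$
This reads $Au^2-2Bu+C\le0$, where
\begin{gather*}
A=3+11x+2x^2,\qquad B=\tfrac74+5x+4x^2-x^3+6x^4,\\
C=1+3x+x^2+4x^3-3x^4+2x^5+6x^6 .
\end{gather*}
Hence $AC-B^2\le0$. On the other hand,
$$AC-B^2=-\tfrac1{16}+\tfrac52x-x^2-\tfrac{15}2x^3+10x^4-71x^5-15x^6+82x^7-24x^8 .$$
For $0<x\le\frac13$ this is at least $\varphi(x)=-\frac1{16}+\frac52x-x^2-\frac{15}2x^3-76x^5$. The function $\varphi$ is concave for $x\ge0$, $\varphi(\frac13)>0.06$ and $\varphi(\frac1{39})>0.0008$. Thus $\varphi>0$ on $[\frac1{39},\frac13]$, and therefore $\rho\ge40$.
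\end{proof}

By \eqref{eq:kappa}, Theorem~\ref{MainThm:General} follows from Claims~\ref{Claim2}, \ref{Claim3} and \ref{Claim4}.

\begin{remark}
For $\kappa=1$, $r=t-1$ and $t\to\infty$, the inequality \eqref{eq:main} tends to $(2\delta-1)(3\delta-1)\le0$, which has solutions. So Proposition~\ref{Prop:Main} alone cannot remove the exception in Corollary~\ref{Cor:B}.
\end{remark}

\section{Proof of Theorem~\ref{MainThm:Abelian}}\label{AbelianCase}

In this section, until the proof of Corollary~\ref{Cor:A}, $\Gamma$ is abelian and $\chi$ is a character of $\cg(\Gamma)$ of order at least $4$. Then $\chi$, $\chi^2$ and $\chi^3$ are non-trivial.

The number $d$ is an integer by Lemma~\ref{Prel:Known}(4). So is $t^2$, since either $t$ is an integer or $t^2=t\theta=n-1$. Hence $s=1/\kappa=t^2-d$ is a positive integer, and by \eqref{eq:kappa}
$$n=d+\frac{d(d-1)}s=(t^2-1)\Big(\frac{t^2}s-1\Big).$$
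In particular $d>1$. Both bounds of the theorem hold if $s\ge3$, and $s\ne1$ by Lemma~\ref{Prel:Schur}. It remains to rule out $s=2$.

Suppose that $s=2$. Then $n=d(d+1)/2$, $\theta=t(t^2-3)/2$ and
$$\beta=\frac{t^2-1}{2t},\qquad \frac\alpha{2\beta}=\frac1{t+1},\qquad h=\frac{t+3}2,\qquad \gamma^2=\frac{t+3}{t(t+1)} .$$
If $\theta=t$, then $t^2=5$, $n=6$ and $r\mu=4$. This forces $r=4$ and $\mu=\lambda=1$, so the five neighbours of a vertex induce a perfect matching, which is absurd. Hence $t\ge2$ is an integer.

Now let $V=\mathbb{C}^d$, and choose unit vectors $v_1,\dots,v_n\in V$ with Gram matrix $G_\chi$. Then $\sum_iv_iv_i^*=\frac ndI$. Let $\sigma$ be the operator that interchanges the factors of $V\otimes V$. By Lemma~\ref{Prel:Schur} the tensors $v_i\otimes v_i$ form a basis of the space of symmetric tensors, and
\begin{equation}\label{eq:M}
M:=\sum_iv_iv_i^*\otimes v_iv_i^*=\frac\alpha2(I+\sigma)+\beta P ,
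\end{equation}
where $P$ is the orthogonal projection onto a $d$-dimensional space $W$ of symmetric tensors. The $(\alpha+\beta)$-eigenspace of $G_\chi\circ G_\chi$ has orthogonal projection $\frac dnG_{\chi^2}$. So the vectors $P(v_i\otimes v_i)$ have Gram matrix $(\alpha+\beta)\frac dnG_{\chi^2}=\gamma^2G_{\chi^2}$. Thus
$$w_i=\gamma^{-1}P(v_i\otimes v_i)$$
are unit vectors in $W$ with Gram matrix $G_{\chi^2}$.

\begin{lemma}\label{Lem:C}
Define $C_i\colon V\to W$ by $C_iv=P(v\otimes v_i)$. Then
$$C_iC_i^*=\frac1{t(t+1)}\big(I_W+(t+2)w_iw_i^*\big).$$
\end{lemma}
\begin{proof}
Let $E_iv=v\otimes v_i$. Then $E_i^*E_i=I$, $E_i^*\sigma E_i=v_iv_i^*$ and
$$E_i^*ME_i=\sum_j|v_i^*v_j|^2v_jv_j^*=\frac\beta tI+(1-t^{-2})v_iv_i^* .$$
By \eqref{eq:M},
$$C_i^*C_i=E_i^*PE_i=\frac1tI+\frac2tv_iv_i^*-\frac1{t+1}(I+v_iv_i^*)=\frac1{t(t+1)}\big(I+(t+2)v_iv_i^*\big).$$
Since $\dim V=\dim W$, the operator $C_iC_i^*$ has the same eigenvalues. Its eigenvector for the largest eigenvalue is $C_iv_i=\gamma w_i$.
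\end{proof}

We regard $V\otimes W$ as a subspace of $V\otimes V\otimes V$, and use subscripts to show on which factors an operator acts. On $V\otimes W$ consider the Hermitian operators
$$X=(t+1)P_{23}\sigma_{12}P_{23},\qquad N=\sum_iv_iv_i^*\otimes w_iw_i^* .$$

\begin{lemma}\label{Lem:X}
We have
$$X^2+X=\frac{2(t+2)}{t-1}\,N,\qquad \tr X=(t+1)d,\qquad \tr(XN)=\alpha h\tr X .$$
\end{lemma}
\begin{proof}
As $\sigma_{12}P_{23}\sigma_{12}=P_{13}$, we have $X^2=(t+1)^2P_{23}P_{13}P_{23}$. By \eqref{eq:M},
$$P_{13}=\frac1\beta M_{13}-\frac1{t+1}(I+\sigma_{13}).$$
Since $\sigma_{13}=\sigma_{23}\sigma_{12}\sigma_{23}$ and $\sigma P=P$, we get $P_{23}\sigma_{13}P_{23}=X/(t+1)$. By Lemma~\ref{Lem:C}, on $V\otimes W$
$$P_{23}M_{13}P_{23}=\sum_iv_iv_i^*\otimes C_iC_i^*=\frac\beta{t+1}I+\frac{t+2}{t(t+1)}N .$$
When these are combined, the multiples of $I$ cancel and the first formula results. The second holds because $\tr(\sigma_{12}P_{23})=\tr P=d$. Finally, $w_i$ is a symmetric tensor, so
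$$\langle\sigma_{12}(v_i\otimes w_i),v_i\otimes w_i\rangle=\|E_i^*w_i\|^2=\|C_i^*w_i\|^2=\gamma^2 .$$
Hence $\tr(XN)=(t+1)n\gamma^2=(t+1)d\alpha h$.
\end{proof}

The vectors $v_i\otimes w_i$ have Gram matrix $G_\chi\circ G_{\chi^2}$. Since $\chi^3\ne1$, Lemma~\ref{Prel:Schur} shows that $V\otimes W=H_0\oplus H_1\oplus H_2$, where $N$ acts on the three summands as $0$, $\alpha$ and $\alpha h$, and $\dim H_1=n-d>0$. By Lemma~\ref{Lem:X}, $X$ commutes with $N$, so it preserves each $H_j$. Let $s_j$ be the trace of $X$ on $H_j$. The last formula of Lemma~\ref{Lem:X} says that $s_1+hs_2=h(s_0+s_1+s_2)$, that is,
$$s_1=-\frac{t+3}{t+1}\,s_0 .$$
On $H_0$ the eigenvalues of $X$ belong to $\{0,-1\}$. Therefore $s_1$ is a non-negative rational number.

On $H_1$ we have $X^2+X=\frac{2(t+2)}tI$, so the eigenvalues of $X$ there belong to
$$\Big\{-\frac12\pm\frac{\sqrt{9t^2+16t}}{2t}\Big\}.$$
Both numbers are irrational, because $(3t+2)^2<9t^2+16t<(3t+3)^2$ for $t\ge2$. As $s_1$ is rational, they occur with equal multiplicities. Then $s_1=-(n-d)/2<0$, a contradiction. This proves Theorem~\ref{MainThm:Abelian}.

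\begin{proof}[Proof of Corollary~\ref{Cor:A}]
Case $(B)$ of Theorem~\ref{Thm:CGSZ} is excluded by Theorem~\ref{Thm:IM} (or by Corollary~\ref{Cor:B}). In case $(A)$ we have $n>(t^2-1)(t^2-3)/3$, so by Theorem~\ref{MainThm:Abelian} every element of $\cg(\Gamma)$ has order at most $3$. Since $r$ is even, $\cg(\Gamma)$ is an elementary abelian $2$-group.

Let $r'$ be the largest power of $2$ with $r'\le r$ and $r'\le(t^2+1)/2$. Then $r'\ge4$. By Lemma~\ref{Prel:Known}(3) there is a cover with fibres of size $r'$ and the same $n$, $t$ and $d=t^2-2$. For this cover $m_\theta=(r'-1)d\le n$, so $r'$ divides $t-1$ by Lemma~\ref{Prel:Known}(2). If $r'<r$, then $r'>(t^2+1)/4>t-1$, which is impossible. Hence $r=r'$ divides $t-1$.
\end{proof}

\end{document}
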